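\documentclass[a4paper,11pt]{amsproc}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\usepackage[onehalfspacing]{setspace}

\newcommand{\F}{\mathbb{F}}
\newcommand{\trivgrp}{\mathbf{1}}
\newcommand{\Cent}{\mathbf{C}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\PGO}{PGO}
\DeclareMathOperator{\POmega}{P\Omega}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title[Mixed identities from one commutator]{Short mixed identities for finite groups from one commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bradford, Schneider, and Thom that a finite group without short mixed identities is almost simple with socle of Lie type, together with the exclusion of the socles $\PSp_{2m}(q)$, $m\geq2$, and $\POmega^\circ_{2m-1}(q)$, $m\geq3$. Every case is derived from the word $[a^{c^x},b]$, and the two classical families are settled by the same relation between two linear maps.
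\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article is about finite groups with short \emph{mixed identities}. A mixed identity for a group $G$ is a non-trivial element $w$ of the free product $G\ast\langle x\rangle$ such that $w(g)=1$ for every $g\in G$. Its \emph{length} is the number of letters $x^{\pm1}$ in its reduced form. One may allow several variables, but all our identities need only one. A finite group $G$ is \emph{almost simple} if $S\leq G\leq\Aut(S)$ for a non-abelian simple group $S$, which is then the socle of $G$.

Mixed identities for symplectic and orthogonal groups were found by Tomanov~\cite{Tom}, and for simple algebraic groups with two root lengths by Gordeev~\cite{Gor}. Building on Tomanov's work, Bradford, Schneider, and Thom \cite[Theorem~1]{BST} showed that the absence of short mixed identities severely restricts a finite group. Our aim is a simpler proof of their theorem, in the following form.

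\begin{theorem}\label{thm:main}
Let $G$ be a finite group.
\begin{enumerate}[\normalfont(i)]
\item If $G$ is not almost simple, it has a mixed identity of length at most $8$.
\item There is an absolute constant $C>0$ with the following property. If $G$ is almost simple and has no mixed identity of length at most $C$, then its socle is of Lie type, and is isomorphic neither to $\PSp_{2m}(q)$ with $m\geq2$ nor to $\POmega^\circ_{2m-1}(q)$ with $m\geq3$.
\end{enumerate}
\end{theorem}

In \cite{BST}, the orthogonal groups are excluded only when $m$ is odd or $q\equiv1$ mod $4$. This restriction has since been removed by Bradford, Ersoy, Schneider, and Thom \cite[Theorems~2 and~5]{BEST}, who use Gordeev's identities. It does not arise in our argument.

The proof in \cite{BST} uses a normal form for shortest mixed identities and Fitting's structure theorem, and then a different word for each of the alternating, symplectic, and orthogonal families. The symplectic identity is obtained in characteristic two by lifting to $\mathbb Z[X]$. The orthogonal identity, of length $16$, is verified by a long computation with matrix entries. We dispense with these steps by working throughout with the word
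\begin{equation}\label{eq:w}
w(x)=[a^{c^x},b],
\end{equation}
where $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$.

\begin{theorem}\label{thm:word}
For suitable non-trivial constants $a,b,c\in G$, the word $w$ is a mixed identity for $G$ whenever $G$ is a non-trivial finite group that is not almost simple, or $G=\PSp_{2m}(q)$ with $m\geq2$, or $G=\POmega^\circ_{2m-1}(q)$ with $m\geq 3$. The same holds for $w^2$ when $G=A_n$ with $n\geq5$.
\end{theorem}

In each case we choose $c$ so that no conjugate of $c$ can move $a$ far. For the classical groups, this comes down to the relation $php=0$ between a map $p$ of rank one and an alternating map $h$. In the symplectic group, $a$ is built from $p$ and $c$ from $h$. In the orthogonal group, the roles are exchanged.

The word~\eqref{eq:w} is not new. It is what the reduction in \cite[Section~3]{BST} produces for a decomposable socle. It is also Tomanov's symplectic identity as presented in \cite[Section~6]{BST}, from which we take the constants and the relation $php=0$ in that case. For types $B$ and $C$, the commutation of a long root element with its conjugates under a class of involutions is in substance the strong identity of Gordeev~\cite{Gor}; see Nesterov and Stepanov~\cite{NS}, who extend it to type $F_4$. An identity of length $8$ for $\PGO^\pm_{2m}(q)$, $q$ odd, is given in the appendix of \cite{BEST}. What we contribute is the uniform proof: the orthogonal case is read off from the same relation as the symplectic one, the latter needs no distinction of characteristics, and the same word serves for all remaining groups.

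Section~\ref{sec:basic} contains two elementary lemmas. In Section~\ref{sec:red} we reduce both theorems to the symplectic and orthogonal groups, which are treated in Sections~\ref{sec:sp} and~\ref{sec:orth}. We close with some comments. The only results we quote are textbook facts on the classical groups and, as in \cite{BST}, the classification of finite simple groups.

\section{Basic observations}\label{sec:basic}

From now on, $w$ denotes the word~\eqref{eq:w}. The first lemma checks once and for all that our identities are non-trivial. The substitution $x\mapsto c^x$ is borrowed from \cite[Lemma~3.2]{BST}.

\begin{lemma}\label{lem:length}
Let $N\trianglelefteq G$, let $a,b,c\in N$ be non-trivial, and let $k\geq1$. Suppose that $w(g)^k=1$ for all $g\in N$. Then $w(x)^k$ is a mixed identity of length $8k$ for $N$, and $w(c^x)^k$ is a mixed identity of length $16k$ for $G$.
\end{lemma}

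\begin{proof}
In
\[
w=x^{-1}c^{-1}x\,a^{-1}\,x^{-1}cx\,b^{-1}\,x^{-1}c^{-1}x\,a\,x^{-1}cx\,b,
\]
every letter $x^{\pm1}$ is followed by a non-trivial constant. This property passes to $w^k$ and survives the substitution $x^{\pm1}\mapsto x^{-1}c^{\pm1}x$. So both words are reduced and have the stated lengths. The second one vanishes on $G$ because $c^g\in N$ for all $g\in G$.
\end{proof}

Next, let $V$ be a vector space with a bilinear form $f$. Linear maps act on the right. For $v\in V$, define $p_v\in\End(V)$ by $u.p_v\coloneqq f(u,v)v$. Call $h\in\End(V)$ \emph{alternating} if $f(u.h,u)=0$ for all $u\in V$. If $g$ is an isometry of $f$, then $p_v^g=p_{v.g}$, and $h^g$ is alternating whenever $h$ is.

\begin{lemma}\label{lem:php}
Let $p=p_v$ for some $v\in V$, and let $h$ be alternating.
\begin{enumerate}[\normalfont(i)]
\item The map $p$ commutes with $hph$.
\item If $h^2=0$, then $h$ commutes with $(2p-1)h(2p-1)$.
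\end{enumerate}
\end{lemma}

\begin{proof}
For all $u\in V$ we have $u.php=f(u,v)f(v.h,v)v=0$, so $php=0$. Hence both products in (i) are zero. In (ii), we get $(2p-1)h(2p-1)=h-2ph-2hp$, and multiplying this by $h$ on either side gives $-2hph$.
\end{proof}

\section{Reduction to groups of Lie type}\label{sec:red}

We begin with the two cases of Theorem~\ref{thm:word} that involve no linear algebra.

\begin{lemma}\label{lem:red}
Let $G\neq\trivgrp$ be finite and not almost simple. Then $w$ vanishes on $G$ for suitable non-trivial $a,b,c\in G$.
\end{lemma}

\begin{proof}
Let $N$ be a minimal normal subgroup of $G$, and let $A$ be a minimal normal subgroup of $N$. We claim that $\Cent_G(A)\neq\trivgrp$. If $A=N$, then $A$ is simple and normal in $G$, and $\Cent_G(A)=\trivgrp$ would make $A$ non-abelian and $G$ almost simple. If $A\neq N$, then $A$ has a $G$-conjugate $B\neq A$. As $A$ and $B$ are distinct minimal normal subgroups of $N$, we have $[A,B]\leq A\cap B=\trivgrp$. This proves the claim.

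Choose non-trivial elements $a=c\in A$ and $b\in\Cent_G(A)$. For $g\in G$, the element $c^g\in N$ normalizes $A$. Thus $a^{c^g}$ lies in $A$ and commutes with $b$.
\end{proof}

\begin{lemma}\label{lem:alt}
Let $n\geq5$ and $a=b=c=(1\,2\,3)$. Then $w^2$ vanishes on $A_n$.
\end{lemma}

\begin{proof}
The $3$-cycle $c^g$ sends at most one point of $\{1,2,3\}$ out of this set, since otherwise it would move four points. Hence $a$ and $a^{c^g}$ are supported on a common set of four points. Their commutator $w(g)$ therefore lies in a copy of the Klein four-group $[A_4,A_4]$.
\end{proof}

We now deduce the theorems, using Lemmas~\ref{lem:sp} and~\ref{lem:orth} from the next two sections.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:word}]
By Lemma~\ref{lem:length}, Theorem~\ref{thm:word} follows from Lemmas~\ref{lem:red}, \ref{lem:alt}, \ref{lem:sp}, and~\ref{lem:orth}. It implies Theorem~\ref{thm:main}(i), since $w$ has length $8$ and the trivial group satisfies the identity $x$.

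Now let $G$ be almost simple with socle $S$. We apply Lemma~\ref{lem:length} with $N=S$. By Theorem~\ref{thm:word}, we can take $k=1$ if $S$ is one of the listed symplectic or orthogonal groups, and $k=2$ if $S$ is alternating. If $S$ is sporadic, we take $k=\lvert S\rvert$ and arbitrary non-trivial constants. By the classification, every non-abelian finite simple group is alternating, of Lie type, or one of finitely many sporadic groups \cite[Chapter~1]{Wil}; the Tits group may be counted with either of the last two classes. So Theorem~\ref{thm:main}(ii) holds with $C$ equal to $16$ times the largest order of a sporadic group.
\end{proof}

\section{The symplectic groups \texorpdfstring{$\PSp_{2m}(q)$}{PSp(2m,q)}}\label{sec:sp}

Here $a-1$ has rank one and $c$ is alternating.

\begin{lemma}\label{lem:sp}
Let $m\geq2$ and let $q$ be any prime power. Then $w$ vanishes on $\PSp_{2m}(q)$ for suitable non-trivial $a,b,c\in\PSp_{2m}(q)$.
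\end{lemma}

\begin{proof}
Write the natural module of $\Sp_{2m}(q)$, with its alternating form $f$, as $V=H\perp H\perp U$, where $H$ is a hyperbolic plane. Let $c\in\Sp_{2m}(q)$ be the involution $(u_1,u_2,u_3)\mapsto(u_2,u_1,u_3)$. It is alternating, because
\[
f(u.c,u)=f(u_2,u_1)+f(u_1,u_2)+f(u_3,u_3)=0.
\]
Let $a=b\coloneqq1+p_v\in\Sp_{2m}(q)$ be the symplectic transvection along some $v\neq0$. For $g\in\Sp_{2m}(q)$, the conjugate $h\coloneqq c^g$ is again an alternating involution. So $a^{c^g}=1+hp_vh$ commutes with $b$ by Lemma~\ref{lem:php}(i). Neither $a$ nor $c$ is scalar, so their images in $\PSp_{2m}(q)$ are as required.
\end{proof}

\section{The orthogonal groups \texorpdfstring{$\POmega^\circ_{2m-1}(q)$}{POmega(2m-1,q)} of odd degree}\label{sec:orth}

This time $c+1$ has rank one and $a-1$ is alternating. We use the following standard facts for $m\geq3$; see \cite[Chapter~3]{Wil}. For $q$ even, $\POmega^\circ_{2m-1}(q)\cong\PSp_{2m-2}(q)$. For $q$ odd, let $\GO^\circ_{2m-1}(q)$ be the isometry group of the form $f(u,u')=\sum_iu_iu_i'$ on $V=\F_q^{2m-1}$. This form has Witt index $m-1$. The commutator subgroup $S$ of $\GO^\circ_{2m-1}(q)$ has index $4$ and is isomorphic to $\POmega^\circ_{2m-1}(q)$.

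\begin{lemma}\label{lem:orth}
Let $m\geq3$ and let $q$ be any prime power. Then $w$ vanishes on $\POmega^\circ_{2m-1}(q)$ for suitable non-trivial $a,b,c\in\POmega^\circ_{2m-1}(q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sp}, we may assume that $q$ is odd. As $m-1\geq2$, there is a totally isotropic plane $\langle e,e'\rangle\leq V$. Set
\[
u.h\coloneqq f(u,e)e'-f(u,e')e\qquad\text{and}\qquad a=b\coloneqq1+h.
\]
Then $h$ is non-zero and alternating, its image is totally isotropic, and $h^2=0$. Hence $f(u.a,u.a)=f(u,u)$ for all $u\in V$, so $a$ is an isometry. Its order is the characteristic of $\F_q$, which is odd, so $a\in S$.

Let $v\coloneqq(0,\ldots,0,1)$ and $c\coloneqq2p_v-1=\diag(-1_{m-1},-1_{m-1},1)$. This involution is the commutator of $\diag(-1_{m-1},1_{m-1},1)$ and the permutation matrix exchanging the first two blocks, so $c\in S$.

For $g\in S$, the involution $c^g$ equals $2p-1$ with $p=p_{v.g}$. So $a^{c^g}=1+(2p-1)h(2p-1)$ commutes with $b$ by Lemma~\ref{lem:php}(ii).
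\end{proof}

\section{Further comments}

The classification enters only in the last step of the proof of Theorem~\ref{thm:main}(ii), where the remaining socles are identified as groups of Lie type. Theorems~\ref{thm:main}(i) and~\ref{thm:word} do not depend on it.

Our constant $C$ is large only because of the sporadic groups. For almost simple groups with alternating, symplectic, and odd-degree orthogonal socle, we obtain the lengths $32$, $16$, and $16$, respectively. The arguments of \cite{BST} give $120$, $16$, and, where they apply, $32$.

Theorem~\ref{thm:main} has no converse, since for instance $F_4(q)$ and $G_2(q)$ also have mixed identities of bounded length \cite{BEST}. Bounds in terms of $q$ for the other families of Lie type are separate results, for which we refer to \cite{BST} and \cite{BEST}.

\end{document}
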